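# Targeting Interventions in Unknown Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner wants to target incentives in a network game among $n$ individuals, but she knows neither the network nor their standalone returns. She can try interventions and observe equilibrium actions with noise. How many trials does she need? When spillovers are reciprocal, about $(\log n)^2/\varepsilon^4$ trials are necessary and sufficient to forecast the outcome of every bounded intervention within a small error $\varepsilon$ per person. The network may have any density and any mixture of complements and substitutes, and the same trials serve all targeting objectives and budget constraints at once. Without reciprocity, or if the trials are fixed in advance, nearly $n$ are needed. In nonlinear games with reciprocal pairwise interactions, privately randomized payments make equilibrium behavior exactly linear. Polylogarithmically many trials suffice there too, even if the game has many equilibria.

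## 1. Introduction

Individuals linked in a network choose actions, and each person's incentives depend on what her neighbors do. A planner can change the private returns of selected individuals. Galeotti, Golub and Goyal (2020), henceforth GGG, show how she should do so when payoffs and costs are quadratic and the network is known. She should favor the network's top principal components under strategic complements and its bottom ones under substitutes. Any such prescription depends on $n^2$ strategic effects, which are rarely observed. We ask how much experimentation can take their place.

In our basic model, individuals play the linear-quadratic game. The planner knows only that spillovers are reciprocal and that the total spillover onto each person is bounded. In an *experiment*, she chooses an intervention subject to a quadratic budget and observes each equilibrium action with noise. After her last experiment she must forecast the equilibrium under every bounded intervention. A forecast this complete lets her target with any Lipschitz objective and any cost function.

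The difficulty lies in weak ties. If a person has many neighbors, the effects of a randomly assigned treatment on her nearly cancel, and what remains is lost in the noise. A well-targeted intervention can still move her a great deal. It therefore seems that the planner must know whom to target before she can learn whom to target.

Principal components break this circle. Suppose the planner uses her forecast errors in one experiment to set the incentives in the next. Because spillovers are reciprocal, this feedback amplifies the principal components along which her model is most wrong. The measurement noise supplies the initial disturbance, and after about $\log n$ rounds the error is large enough to see and correct.

Theorem 1, our main result, determines the number of experiments required. For an error of $\varepsilon$ per person it is $(\log n)^2/\varepsilon^4$, up to powers of $\log\log n$ and $\log(1/\varepsilon)$. The lower bound holds for every adaptive design once $\varepsilon\le(\log\log n)^{-2}$, and down to polynomially small $\varepsilon$. Corollary 1 draws the consequence for targeting. Proposition 1 shows that nearly $n$ experiments are needed if either reciprocity or adaptivity is given up.

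Theorem 2 leaves the linear-quadratic model. It allows arbitrary finite action sets and arbitrary reciprocal pairwise payoffs, with no concavity and no uniqueness of equilibrium. A suitable private lottery over payments turns any such game into a linear one, and polylogarithmically many observed action profiles then reveal the incentives at every profile.

**Related work.** The game is that of Ballester, Calvó-Armengol and Zenou (2006) and Bramoullé, Kranton and D'Amours (2014). Several papers weaken the information assumed by GGG. Parise and Ozdaglar (2023) use a known generative model of the network. Galeotti et al. (2024) use a noisy estimate of the interaction matrix. Zhang, Parasnis and Amin (2026) poll agents along their links. Our planner has no data on links.

Agarwal et al. (2024) and Wang et al. (2026) learn to target by experiment. They allow directed networks but require sparsity, and their guarantees are informative only when the number of rounds exceeds the number of neighbors. Zhang et al. (2025) learn a general game through payments, in a number of rounds polynomial in its size.

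The closest mathematical precedent is Jambulapati et al. (2023). They recover Laplacians and symmetric M-matrices, in a stronger spectral sense, from polylogarithmically many accurate matrix–vector products. Our observations are noisy, our spillovers have either sign, and we obtain a matching lower bound.

Several of our tools are borrowed. The design builds on the noisy power method (Hardt and Price, 2014) and on matrix multiplicative weights with a single random sketch (Arora and Kale, 2007; Carmon et al., 2019). Simchowitz, El Alaoui and Recht (2018) use a determinant to show that finding $k$ eigenvectors takes order $k\log n$ products. We combine that idea with a device from Pisier's (1980) work on $K$-convexity. The lottery in Section 5 applies, in equilibrium, the random-price idea of Becker, DeGroot and Marschak (1964) and Lewbel (2000).

Section 2 sets out the model, and Section 3 explains how feedback reveals principal components. Section 4 gives the main result, Section 5 treats nonlinear games, and Section 6 concludes. Appendix A contains the proofs.

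## 2. The model

Each individual $i\in\{1,\dots,n\}$ chooses $a_i\in\mathbb R$ and receives
$$
U_i=a_i\Big(b_i+y_i+\sum_{j\ne i}g_{ij}a_j\Big)-\tfrac12(1-g_{ii})a_i^2+P_i(a_{-i}).
$$
Here $b_i$ is her standalone marginal return, $y_i$ is the planner's intervention, and $P_i$ is a pure externality. The entries of $G=(g_{ij})$ may have either sign. The diagonal allows costs to differ across individuals.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|G\|_\infty=\max_i\sum_j|g_{ij}|$.

**Assumption 1 (Reciprocity).** $G$ is symmetric.

**Assumption 2 (Bounded spillovers).** $\|G\|_\infty\le\rho$ for a known $\rho\in(0,1)$, and $|b_i|\le1$ for all $i$.

Assumption 1 is the one made by GGG. Assumption 2 strengthens their bound on the spectral radius, but it places no limit on the number of neighbors. The unique equilibrium is
$$
a(y)=M(b+y),\qquad M=(I-G)^{-1}.
$$

The planner knows neither $G$ nor $b$. In an **experiment** she chooses $y$ with $\sum_i y_i^2\le n$, and individuals play the equilibrium of the one-shot game. She observes $a(y)+\xi$, where $\xi\sim N(0,I)$ is drawn afresh. A **design** runs $T$ experiments, each chosen using earlier observations and possibly at random. It then outputs a forecast rule $\hat a(\cdot)$.

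**Definition 1.** A design is *$\varepsilon$-accurate* if, in every game satisfying Assumptions 1 and 2, with probability at least $2/3$,
$$
\frac1n\sum_i|\hat a_i(y)-a_i(y)|\le\varepsilon\qquad\text{for all }y\in[-1,1]^n. \tag{1}
$$
Let $T^*(n,\varepsilon)$ be the least number of experiments in an $\varepsilon$-accurate design.

**Example 1 (Investment).** With $g_{ii}=0$ and $P_i=0$, equilibrium welfare per person is $\|a(y)\|^2/2n$. The planner may face the quadratic budget of GGG together with a cap on each $|y_i|$. She may instead have a fixed number of identical grants to hand out.

**Example 2 (A market).** Let $a_i$ be a quasilinear consumer's demand for good $i$, and let $y_i$ be a price cut. With quadratic utility, demand takes the form above, and reciprocity is Slutsky symmetry. Some pairs of goods are complements and others are substitutes.

## 3. Principal components and feedback

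Let $\mathcal S$ be the set of symmetric $n\times n$ matrices with $\|\cdot\|_\infty\le1$. Its members have operator norm at most one. The Neumann series shows that $\Gamma=(1-\rho)M$ lies in $\mathcal S$. Forecasting amounts to estimating $a(0)$, which is easy, and estimating $\Gamma$ in the norm
$$
\|E\|_\square=\frac1n\max_{x,z\in[-1,1]^n}z^{\mathsf T}Ex=\frac1n\max_{x\in[-1,1]^n}\|Ex\|_1 .
$$

**Lemma 1.** Let $A=A_0+t\Gamma$, where the symmetric matrix $A_0$ and the number $t\in[-1,1]$ are known. For any $\delta>0$ and integer $p\geq1$, the planner can draw a vector from $N(0,X)$, where
$$
X=\delta\sum_{j=0}^{p-1}A^{2j}.
$$
She uses at most $2p\,(1+\operatorname{tr}X/(\delta n))$ experiments in expectation.

She does this by running the feedback rule $x_{j+1}=Ax_j+\text{noise}$. Along a principal component of $A$ with eigenvalue $\lambda$, the draw has variance $\delta\sum_{j<p}\lambda^{2j}$. This is at most one if $|\lambda|\le1-\delta$, and it grows exponentially in $p$ if $|\lambda|>1$. We will take $A$ to be $(1-\delta)I$ plus a multiple of the planner's accumulated errors. The draw then points toward the components that she has persistently mispredicted.

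To revise her model, she uses a standard rule from online learning. Write $\langle W,E\rangle=\sum_{ij}W_{ij}E_{ij}$. Throughout, $c$ and $C$ are positive constants that depend at most on $\rho$.

**Fact 1.** For every $N$ and $L$ there is a rule that chooses $\Gamma_s\in\mathcal S$ as a function of $W_1,\dots,W_{s-1}$ and has the following property. If all entries of $W_1,\dots,W_N$ lie in $[-L,L]$, then
$$
\sum_{s=1}^N\langle W_s,\Gamma-\Gamma_s\rangle\le CLn\sqrt{N\log n}\qquad\text{for every }\Gamma\in\mathcal S .
$$

This is the regret bound for follow-the-regularized-leader with a squared $\ell_q$ regularizer, $q=1+1/\log(n^2)$ (Shalev-Shwartz, 2012, Chapter 2). It applies because $\mathcal S$ is a closed convex subset of the $\ell_1$ ball of radius $n$ in $\mathbb R^{n^2}$.

## 4. Optimal experimentation

**Theorem 1.** Fix $\rho\in(0,1)$ and let $\ell=\log\big((\log n)/\varepsilon\big)$. For all sufficiently large $n$, the following hold.

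1. If $1/n\le\varepsilon\le1/2$, then
$$T^*(n,\varepsilon)\le C\,\frac{(\log n)^2}{\varepsilon^4}\,\log^5\frac2\varepsilon .$$
2. If $n^{-c}\le\varepsilon\le(\log\log n)^{-2}$, then
$$T^*(n,\varepsilon)\ge c\,\frac{(\log n)^2}{\varepsilon^4\,\ell^3}.$$

In the range of part 2, the smallest error attainable with $T$ experiments is therefore about $\big((\log n)^2/T\big)^{1/4}$.

The rate is the product of two equal factors. By Fact 1, the planner needs about $(\log n)/\varepsilon^2$ examples of interventions that she mispredicts. By Lemma 1, each example costs about $(\log n)/\varepsilon^2$ experiments.

There is one complication. Feedback may concentrate on a few individuals, and such a draw teaches little about everyone else. The design therefore damps any individual whose coordinate becomes large. A single potential function bounds the total damping, the final error and the number of experiments.

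To state the consequence for targeting, note that equilibrium actions under $y\in[-1,1]^n$ satisfy $|a_i|\le 2/(1-\rho)$. We truncate forecasts to this range. A *targeting problem* consists of a compact feasible set $\mathcal Y\subseteq[-1,1]^n$ and a known continuous objective $W(a,y)$ that satisfies $|W(a,y)-W(a',y)|\le L\|a-a'\|_1/n$ on this range.

**Corollary 1.** After the experiments in part 1 of Theorem 1, the following holds with probability at least $2/3$ for all targeting problems simultaneously. Any $\hat y$ that maximizes $W(\hat a(y),y)$ over $\mathcal Y$ satisfies
$$
W(a(\hat y),\hat y)\ge\max_{y\in\mathcal Y}W(a(y),y)-2L\varepsilon .
$$

Indeed, (1) makes the forecast objective uniformly accurate within $L\varepsilon$. The corollary covers quadratic or linear budgets, indivisible treatments and distributional objectives, and it needs no spectral gap. It concerns information only: the final maximization can be computationally hard, as it can be for a planner who knows $G$.

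### 4.1. Why both logarithms are needed

In the networks used for part 2, each individual has $k$ hidden Gaussian traits, and spillovers depend on the traits of the two people involved. Each trait yields a principal component with eigenvalue of order $\varepsilon$. Assumption 2 leaves room for nearly $k=(\log n)/\varepsilon^2$ traits.

We track a $k\times k$ matrix that bounds the planner's information about a typical person's traits. Its eigenvalues start at a negative power of $n$, and an accurate forecast requires raising all of them. One experiment increases its log determinant by only $O(\varepsilon^2)$. Hence order $k(\log n)/\varepsilon^2$ experiments are needed.

For this argument to work, products of traits must have negligible eigenvalues. Otherwise feedback on those products could inform the planner about many traits at once. Simply deleting these components would violate Assumption 2. Pisier's device makes them exponentially small while keeping row sums bounded. It does so by mixing complements with substitutes.

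### 4.2. When do few experiments suffice?

Call a design *nonadaptive* if it chooses all its interventions before seeing any data, as a conventional randomized trial does.

**Proposition 1.** Let $\varepsilon=\rho/16$ and let $n$ be large.

1. Every nonadaptive $\varepsilon$-accurate design uses at least $cn$ experiments.
2. If Assumption 1 is dropped, every $\varepsilon$-accurate design uses at least $cn/\log n$ experiments.

Both statements hold even if $G$ is known to be nonnegative.

An experiment shows how much each person is influenced, while targeting depends on how much each person influences others. Reciprocity links these two quantities, and adaptivity lets the planner exploit the link.

## 5. Nonlinear games

Now let each individual choose from $\{0,1,\dots,m\}$, with payoff
$$
U_i=v_i(a_i)+\sum_{j\ne i}v_{ij}(a_i,a_j)+P_i(a_{-i})+y_i(a_i).
$$
An intervention $y$ is a payment schedule for each individual. The planner knows none of the functions $v_i$, $v_{ij}$ and $P_i$.

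**Assumption 3.** For all $i,j,s,t$, we have $v_{ij}(s,t)=v_{ji}(t,s)$ and $\max|v_i|+\sum_{j\ne i}\max|v_{ij}|\le1$.

The second condition only fixes the unit in which payoffs and errors are measured. The class includes coordination and anti-coordination games, conformity games, and discrete effort games with arbitrary costs. These games can have exponentially many equilibria.

In a **lottery experiment**, the planner announces a distribution over schedules for each individual. She draws the schedules independently and tells each person only her own. Individuals play a Bayes–Nash equilibrium, and the planner sees one realized action profile.

For a mixed profile $\mu$, let $\Delta_{is}(\mu)$ be $i$'s expected gain from playing $s$ instead of $0$, excluding payments.

**Theorem 2.** Suppose Assumption 3 holds, $n\ge3$ and $0<\varepsilon\le1/2$. There is a design with $(m\log n/\varepsilon)^{O(1)}$ lottery experiments, and payments in $[-9,9]$, whose output $\hat\Delta$ satisfies, with probability at least $1-1/n$,
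$$
\frac1n\sum_i\max_s|\hat\Delta_{is}(\mu)-\Delta_{is}(\mu)|\le\varepsilon\qquad\text{for every mixed profile }\mu. \tag{2}
$$

Each person is offered a uniformly distributed bonus for one randomly chosen action. The probability that she takes it is then linear in her incentive. Since offers are private, her incentive is linear in the others' choice probabilities. These probabilities therefore solve the equations of a linear network game. Probabilities are bounded, so the feedback must now be bounded person by person, and this calls for a different design from that of Theorem 1.

With several equilibria, we evaluate an intervention by its worst outcome. Let $R(\mu,y)$ be the average gain that individuals could obtain by deviating from $\mu$ under $y$. For a known objective $W$, put
$$
W_\delta(y)=\inf\{W(\mu,y):R(\mu,y)\le\delta\}.
$$
Thus $W_0(y)$ is the value of the worst Nash equilibrium. Define $\hat R$ and $\hat W_\delta$ in the same way from $\hat\Delta$.

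**Corollary 2.** Suppose (2) holds. For any objective and any feasible set $\mathcal Y$, an intervention $\hat y$ that maximizes $\hat W_{2\varepsilon}$ over $\mathcal Y$ satisfies
$$W_0(\hat y)\ge\sup_{y\in\mathcal Y}W_{4\varepsilon}(y).$$

To see this, note that (2) gives $|\hat R-R|\le2\varepsilon$, and hence $W_0\ge\hat W_{2\varepsilon}\ge W_{4\varepsilon}$. In every equilibrium, the planner does at least as well as a fully informed planner could guarantee against slightly imperfect play.

## 6. Concluding remarks

When spillovers are reciprocal, a planner can target almost optimally without observing any link, and the number of experiments she needs grows only with the square of $\log n$. Principal components describe the optimal intervention in the quadratic problem of GGG. Here they guide experimentation, and they do so for general objectives, costs and pairwise payoffs.

Several questions remain open. The lower bound uses spillovers of both signs and an accuracy that improves slowly with $n$. We do not know whether the second logarithm is needed for fixed $\varepsilon$ or under pure complements. That bound also concerns the uniform forecast (1), and a single targeting problem known in advance may be easier. Our guarantees are averages over the population, so they do not cover interventions that concentrate unbounded incentives on a few people. Finally, we have not determined the best exponent in Theorem 2.

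## Appendix A. Proofs

### Proof of Lemma 1

Given $x\ne0$, run the pair of experiments $\pm\sqrt n\,x/\|x\|$ a total of $\lceil\|x\|^2/(\delta n)\rceil$ times. Differencing, averaging and rescaling gives $\Gamma x$ plus isotropic Gaussian noise of known variance at most $\delta$. By adding noise of her own, the planner obtains $Ax+\zeta$ with $\zeta\sim N(0,\delta I)$ independent of the past. For $x=0$ no experiment is needed.

Set $x_0=0$ and $x_{j+1}=Ax_j+\zeta_j$. Then $x_p\sim N(0,X)$, and $\mathbb E\|x_j\|^2\le\operatorname{tr}X$ for all $j\le p$. Summing the costs of the $p$ steps gives the bound. ∎

### Proof of Theorem 1, part 1

**The design.** Fix $\delta\in[n^{-2},1/4]$ and set
$$
p=\Big\lceil\frac{\log n}{\delta}\Big\rceil,\quad N=\Big\lceil\frac{6p}{\delta}\Big\rceil,\quad\gamma=\frac1{32N},\quad B^2=2\log\frac2\delta,\quad f(t)=\delta\sum_{j=0}^{p-1}\frac{t^{2j+1}}{2j+1}.
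$$
Start with $A_1^+=A_1^-=(1-\delta)I$. In round $s=1,\dots,N$, let $\Gamma_s$ be the choice of the rule in Fact 1, with $L=2B^2$, and put $E_s=\Gamma-\Gamma_s$. For each sign $\sigma\in\{+,-\}$:

1. Draw $x^\sigma\sim N(0,X_s^\sigma)$ by Lemma 1, where $X_s^\sigma=f'(A_s^\sigma)$.
2. Let $u^\sigma$ be $x^\sigma$ with each coordinate truncated to $[-B,B]$.
3. Let $\Lambda_s^\sigma$ be the diagonal matrix with entries $6\cdot\mathbf 1\{|x_i^\sigma|>B\}$.
4. Set $A_{s+1}^\sigma=A_s^\sigma+\gamma(\sigma E_s-\Lambda_s^\sigma)$.

Then give the rule the matrix $W_s=u^+(u^+)^{\mathsf T}-u^-(u^-)^{\mathsf T}$. The output is $\bar\Gamma=N^{-1}\sum_s\Gamma_s$.

Each $A_s^\sigma$ is a known symmetric matrix plus $\sigma\gamma(s-1)\Gamma$, so Lemma 1 applies. Each increment has norm at most $8\gamma=1/(4N)$. Hence $A_s^\sigma\succeq I/2$ throughout.

**One round.** Condition on the past and drop the indices $s$ and $\sigma$. Let
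$$v_i=X_{ii},\qquad\pi_i=\Pr(|x_i|>B),\qquad Z=\sum_iv_i\pi_i .$$
If $v_i\ge B^2$ then $\pi_i\ge1/4$, and if $v_i\le1$ then $\pi_i\le\delta$. Therefore
$$
\operatorname{tr}X\le nB^2+4Z,\qquad\sum_i\pi_i\le Z+\delta n. \tag{3}
$$

Put $e_i=(x_i^2-B^2)_+$. Checking the cases in which zero, one or two coordinates are truncated gives $|x_ix_j-u_iu_j|\le(e_i+e_j)/2$. Since $E$ is symmetric and $\|E\|_\infty\le2$,
$$|x^{\mathsf T}Ex-u^{\mathsf T}Eu|\le2\sum_ie_i .$$
Let $\chi$ be standard normal, with density $\phi$ and upper tail $Q$. The inequality $t\phi(t)\le(1+t^2)Q(t)$ gives
$$\mathbb E(\chi^2-t^2)_+=2\big[t\phi(t)+(1-t^2)Q(t)\big]\le4Q(t).$$
Thus $\mathbb Ee_i\le2v_i\pi_i$. Also $\langle X,E\rangle=\mathbb E[x^{\mathsf T}Ex]$ and $\mathbb E\langle X,\Lambda\rangle=6Z$. It follows that
$$
\mathbb E\langle X,\sigma E-\Lambda\rangle\le\mathbb E[\sigma u^{\mathsf T}Eu]-2Z. \tag{4}
$$

Let $V=\gamma(\sigma E-\Lambda)$, and let $A(t)=A+tV$ for $t\in[0,1]$. Hölder's inequality for Schatten norms gives
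$$
\frac{d^2}{dt^2}\operatorname{tr}f(A(t))\le\delta\|V\|^2\sum_{j=1}^{p-1}2j\operatorname{tr}A(t)^{2j-1}.
$$
By Weyl's inequality and $A,A(t)\succeq I/2$,
$$\operatorname{tr}A(t)^{2j-1}\le2(1+2\|V\|)^{2p}\operatorname{tr}A^{2j}\le3\operatorname{tr}A^{2j}.$$
The second-order Taylor remainder is therefore at most $3p\|V\|^2\operatorname{tr}X\le\gamma\delta\operatorname{tr}X$. Combining this with (3), (4) and $4\delta\le1$ gives
$$
\mathbb E\operatorname{tr}f(A+V)-\operatorname{tr}f(A)\le\gamma\big(\mathbb E[\sigma u^{\mathsf T}Eu]-Z+\delta nB^2\big). \tag{5}
$$

**Summing over rounds.** Sum (5) over $s$ and $\sigma$. The terms $\sigma u^{\mathsf T}Eu$ add up to $\sum_s\langle W_s,E_s\rangle$, which is at most $CB^2n\sqrt{N\log n}\le C\delta B^2nN$ by Fact 1. Initially $f(1-\delta)\le\delta\operatorname{artanh}(1-\delta)\le\delta B^2$. Hence, for each sign,
$$
\mathbb E\operatorname{tr}f(A_{N+1}^\sigma)+\frac1N\sum_s\mathbb EZ_s^\sigma\le C\delta B^2n. \tag{6}
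$$

**The error.** Let $\lambda^\sigma=\max\{1,\|A_{N+1}^\sigma\|\}$. The last term of $f$ gives
$$(\lambda^\sigma)^{2p-1}\le1+\frac{2p}{\delta}\operatorname{tr}f(A_{N+1}^\sigma).$$
By (6), Jensen's inequality and $\delta\ge n^{-2}$, we obtain $\mathbb E\lambda^\sigma\le(1+CpB^2n)^{1/(2p-1)}\le1+C\delta$.

Let $\bar\Lambda^\sigma$ be the average of the $\Lambda_s^\sigma$. Since $A_{N+1}^\sigma=(1-\delta)I+\frac1{32}[\sigma(\Gamma-\bar\Gamma)-\bar\Lambda^\sigma]$,
$$
\sigma(\Gamma-\bar\Gamma)\preceq\bar\Lambda^\sigma+32(\lambda^\sigma-1+\delta)I .
$$
By (3) and (6), $\mathbb E\operatorname{tr}\bar\Lambda^\sigma\le C\delta B^2n$. So the expected maximum of $|w^{\mathsf T}(\Gamma-\bar\Gamma)w|$ over $w\in[-1,1]^n$ is at most $C\delta B^2n$. Polarizing with $w=(z\pm x)/2$ gives
$$\mathbb E\|\Gamma-\bar\Gamma\|_\square\le C\delta B^2 .$$

**The number of experiments.** By Lemma 1, (3) and (6), the expected number is at most
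$$CNpB^2/\delta\le CB^2(\log n)^2/\delta^4 .$$
Take $\delta=c\varepsilon/\log(2/\varepsilon)$, with $c$ so small that $\mathbb E\|\Gamma-\bar\Gamma\|_\square\le(1-\rho)\varepsilon/20$. Estimate $a(0)$ by averaging $\lceil400/\varepsilon^2\rceil$ experiments with $y=0$, and forecast
$$\hat a(y)=\hat a(0)+\bar\Gamma y/(1-\rho).$$
Abort if the number of experiments reaches ten times the bound on its mean. By Markov's inequality, aborting has probability at most $1/10$, and so does an error above $\varepsilon/2$ in either term of the forecast. Thus (1) holds with probability at least $7/10$. ∎

### Proof of Theorem 1, part 2

We use the following standard facts (Janson, 1997). Function norms and inner products refer to the standard Gaussian measure on $\mathbb R^k$. The $H_\alpha$ are the orthonormal Hermite polynomials, and $f_\alpha=\langle f,H_\alpha\rangle$. Define
$$\|f\|_+^2=\sum_\alpha3^{|\alpha|}f_\alpha^2,\qquad\|f\|_-^2=\sum_\alpha3^{-|\alpha|}f_\alpha^2 .$$

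**Fact 2.**

(a) *Mehler's formula.* For $|t|<1$, the kernel $m_t(\omega,\omega')=\sum_\alpha t^{|\alpha|}H_\alpha(\omega)H_\alpha(\omega')$ is nonnegative and integrates to one in $\omega'$. Moreover, $m_t(\omega,\omega)=(1-t^2)^{-k/2}\exp\big(t\|\omega\|^2/(1+t)\big)$.

(b) *Hypercontractivity.* We have $\|f\|_4\le\|f\|_+$, and $\|H_\alpha\|_q\le(q-1)^{|\alpha|/2}$ for $q\ge2$.

(c) The adjoint of the directional derivative $\partial_u$ is $\partial_u^*\psi=(u\cdot\omega)\psi-\partial_u\psi$. If $\psi$ is a polynomial of degree less than $r$, then $\|\partial_u^*\psi\|_2\le\sqrt r\,\|u\|\,\|\psi\|_2$.

All limits below are uniform over the stated range of $\varepsilon$.

**Step 1: reduction.** In this proof, take $b=0$ and $M=I+\Gamma$, where $\Gamma$ is symmetric and $\|\Gamma\|_\infty\le\rho/2$. Then $G=\Gamma-\Gamma^2+\cdots$ satisfies Assumptions 1 and 2, and an experiment $y$ reveals $\Gamma y+\xi$.

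Given an $\varepsilon$-accurate design, choose $\hat\Gamma\in\mathcal S$ to minimize, within $\varepsilon$, the distance in (1) between $\hat a(y)$ and $(I+\hat\Gamma)y$. Whenever (1) holds, $\|\hat\Gamma-\Gamma\|_\square\le3\varepsilon$.

We construct a random $\Gamma$ that satisfies $\|\Gamma\|_\infty\le\rho/2$ with probability $1-o(1)$. We then show that, with too few experiments, $\|\hat\Gamma-\Gamma\|_\square>3\varepsilon$ with probability $1-o(1)$. By conditioning on the planner's randomization, it suffices to treat deterministic designs.

**Step 2: the random network.** Set
$$
\theta=100\varepsilon,\quad D=\lceil\ell\rceil,\quad\lambda=\frac{4\theta D}{\rho},\quad r=\Big\lfloor\frac{\log n}{1000\,\ell}\Big\rfloor,\quad k=\Big\lfloor\frac r{20\lambda^2}\Big\rfloor .
$$
Since $\varepsilon\ge n^{-c}$, taking $c$ small makes $r$ exceed any prescribed constant. Since $\varepsilon\le(\log\log n)^{-2}$, we have $\ell\le2\varepsilon^{-1/2}$. Hence $\lambda^2\ell\to0$ and $k/\log n\to\infty$. Also $k+1\le e^{2\ell}$, so the number $d$ of indices $\alpha$ with $|\alpha|\le r$ satisfies $d\le(k+1)^r\le n^{0.002}$.

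Suppose the design uses
$$
T\le\frac{k\log n}{80\,\theta^2} \tag{7}
$$
experiments. The right side is at least $c(\log n)^2/(\varepsilon^4\ell^3)$, so a contradiction will prove the theorem. For small $c$, (7) also implies $T\le n^{0.01}$.

Bernstein's inequality states that $|P'(0)|\le(D/\lambda)\max_{[-\lambda,\lambda]}|P|$ for polynomials $P$ of degree at most $D$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $[-\lambda,\lambda]$, of total variation at most $\rho/4$, such that $\int P\,d\nu=\theta P'(0)$ for all such $P$. This is Pisier's device. The moments $\kappa_j=\int t^j\,d\nu$ satisfy
$$
\kappa_1=\theta,\qquad\kappa_0=\kappa_2=\dots=\kappa_D=0,\qquad|\kappa_j|\le\lambda^j .
$$
Put $\tau=\sup_{j\ge2}9^{j-1}\kappa_j^2$. For large $n$ we have $3\lambda\le e^{-2}$, and so
$$
\tau\le(3\lambda)^{2D}\le e^{-4\ell}\le\varepsilon^4,\qquad k\tau\le e^{-2\ell}\le\theta^2. \tag{8}
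$$

Draw independent traits $\omega_1,\dots,\omega_n\sim N(0,I_k)$ and define
$$
\Gamma_{ij}=\frac1nK(\omega_i,\omega_j),\qquad K(\omega,\omega')=\sum_{|\alpha|\le r}\kappa_{|\alpha|}H_\alpha(\omega)H_\alpha(\omega').
$$
Let $H=(H_\alpha)_{|\alpha|\le r}$ and $R=n^{0.01}$, and let $\bar H=H\cdot\mathbf 1\{\|H\|\le R\}$. Fact 2(b) with $q=2000$ shows that $\Pr(\|H(\omega)\|>R)$ and $\mathbb E\|H(\omega)-\bar H(\omega)\|^2$ are both $O(n^{-10})$. So the event $\Omega$ that $\|H(\omega_i)\|\le R$ for all $i$ has probability $1-o(1)$.

We now check the row sums. The untruncated kernel $K_\infty=\int m_t\,d\nu(t)$ satisfies $\|K_\infty(\omega,\cdot)\|_1\le\rho/4$ by Fact 2(a). If $\|\omega\|^2\le2k$, then
$$
\|K_\infty(\omega,\cdot)-K(\omega,\cdot)\|_2^2\le\sum_{|\alpha|>r}\lambda^{2|\alpha|}H_\alpha(\omega)^2\le4^{-r}m_{4\lambda^2}(\omega,\omega)\le4^{-r}e^{9\lambda^2k}\le2^{-r}.
$$
Thus $\|K(\omega,\cdot)\|_1\le\rho/3$ once $r$ is large. Since $k/\log n\to\infty$, all traits satisfy $\|\omega_i\|^2\le2k$ with probability $1-o(1)$. On $\Omega$ we may replace $H$ by $\bar H$, which bounds the kernel by $R^2$. Hoeffding's inequality, applied to row $i$ conditional on $\omega_i$, then gives $\|\Gamma\|_\infty\le\rho/2$ with probability $1-o(1)$.

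**Step 3: decoupling the individuals.** For the $t$-th intervention $y_t$, let $g_t$ be the polynomial with Hermite coefficients $\frac1n\sum_jy_{tj}H(\omega_j)$. Let $h_t$ be obtained by multiplying the degree-$j$ part of $g_t$ by $\kappa_j$, for each $j$. The observation on individual $i$ is
$$
Y_{ti}=h_t(\omega_i)+\xi_{ti}. \tag{9}
$$
Modify the process by rounding each coefficient of $g_t$ to a multiple of $n^{-2}$ before forming $h_t$. On $\Omega$, this moves the mean of each observed vector by at most $1/n$ in norm. The joint law of traits and data therefore changes by $o(1)$ in total variation. We work with the rounded process from now on.

On $\Omega$ the unrounded coefficients are at most $R$ in absolute value. So the sequence $g=(g_1,\dots,g_T)$ lies in a fixed set of size at most $(3Rn^2)^{dT}\le\exp(n^{0.02})$.

For each *fixed* $g$ in this set, generate data by (9), using the same traits and noise, and feed these data to the design. Call this the $g$-process. In it, the pairs consisting of an individual's trait and her observations are i.i.d. across individuals. The actual process coincides with the $g$-process for the realized $g$. A union bound now gives the following principle.

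> Any statement that fails in each $g$-process with probability at most $\exp(-n^{0.1})$ holds in the actual process with probability $1-o(1)$.

For a generic individual $(\omega,Y_1,\dots,Y_T)$ in the $g$-process, write
$$|f|_t=\big\|\mathbb E[f(\omega)\mid Y_1,\dots,Y_t]\big\|_2 .$$
We claim that, with probability $1-o(1)$, the realized $g$ satisfies
$$
|\langle g_t,f\rangle|\le|f|_{t-1}+n^{-0.1}\|f\|_2\qquad\text{for all }t\le T\text{ and all }f\text{ of degree at most }r. \tag{10}
$$

To prove this, fix $g$ and $t$, and let $\eta_j$ be the conditional mean of $\bar H(\omega_j)$ given $j$'s first $t-1$ observations. Given all data before $t$, the vector $y_t$ is fixed with $\|y_t\|^2\le n$, and the traits are independent. Unconditionally, the $\eta_j$ are i.i.d. and bounded by $R$. By Hoeffding's inequality, every entry of
$$
\frac1n\sum_jy_{tj}\big(\bar H(\omega_j)-\eta_j\big)\qquad\text{and}\qquad\frac1n\sum_j\eta_j\eta_j^{\mathsf T}-\mathbb E\,\eta_1\eta_1^{\mathsf T}
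$$
is at most $n^{-1/4}$ in absolute value, except with probability $\exp(-n^{0.4})$. So these bounds hold for the realized $g$ and all $t$.

For $f=w\cdot H$, the Cauchy–Schwarz inequality and the second bound give
$$
\Big|\frac1n\sum_jy_{tj}\,w\cdot\eta_j\Big|\le|w\cdot\bar H|_{t-1}+\sqrt d\,n^{-1/8}\|w\| .
$$
The first bound, the rounding, and the replacement of $\bar H$ by $H$ add at most $2\sqrt d\,n^{-1/4}\|w\|$. Since $\|w\|=\|f\|_2$ and $d\le n^{0.002}$, this proves (10).

**Step 4: information grows slowly.** Fix $g$ satisfying (10). Let $\varphi$ be a bounded function of $Y_1,\dots,Y_t$, and let $\psi$ be a polynomial or a Lipschitz function. Integrating by parts in $\omega$ and differentiating the Gaussian density in (9) gives
$$
\mathbb E[\varphi\,\partial_u^*\psi(\omega)]=\mathbb E\Big[\varphi\,\psi(\omega)\sum_{s\le t}\xi_s\,\partial_uh_s(\omega)\Big].
$$
Take the supremum over $\|\varphi\|_2\le1$, and use Hölder's inequality and Fact 2(b). This yields
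$$
|\partial_u^*\psi|_t^2\le\mathbb E\Big[\psi^2\sum_{s\le t}(\partial_uh_s)^2\Big]\le\|\psi\|_4^2\sum_{s\le t}\|\partial_uh_s\|_+^2. \tag{11}
$$

Define positive definite $k\times k$ matrices $J_t$ by
$$
u^{\mathsf T}J_tu=n^{-0.1}\|u\|^2+\sum_{s\le t}\|\partial_uh_s\|_+^2 .
$$
Apply (10) to $f=\partial_u^*\psi$, where $\psi$ has degree less than $r$. By (11), Fact 2(c) and $r\le n^{0.1}$,
$$|\langle\partial_ug_t,\psi\rangle|\le\|\psi\|_+\,(2u^{\mathsf T}J_{t-1}u)^{1/2}.$$
The norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are dual, and $\partial_ug_t$ has degree less than $r$. Hence
$$
\|\partial_ug_t\|_-^2\le2u^{\mathsf T}J_{t-1}u. \tag{12}
$$

The constant term of $\partial_ug_t$ is $w_t\cdot u$, where $w_t=\mathbb E\nabla g_t(\omega)$. So (12) implies $w_t^{\mathsf T}J_{t-1}^{-1}w_t\le2$. The degree-$(j-1)$ part of $\partial_uh_t$ is $\kappa_j$ times that of $\partial_ug_t$, and therefore
$$
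\|\partial_uh_t\|_+^2\le\theta^2(w_t\cdot u)^2+\tau\|\partial_ug_t\|_-^2 .
$$
With (12), this gives
$$J_t\preceq(1+2\tau)J_{t-1}+\theta^2w_tw_t^{\mathsf T}.$$
By the matrix determinant lemma and (8),
$$
\log\det J_t-\log\det J_{t-1}\le2k\tau+2\theta^2\le4\theta^2 .
$$
Since $\log\det J_0=-0.1\,k\log n$, condition (7) gives $\log\det J_T\le-0.05\,k\log n$. There is thus a unit vector $u$, depending only on $g$, such that $u^{\mathsf T}J_Tu\le n^{-1/20}$.

**Step 5: an intervention that is mispredicted.** Let $S(\omega)=\operatorname{sign}(u\cdot\omega)$. Direct differentiation shows that $S=\partial_u^*\psi$ for
$$
\psi(\omega)=e^{(u\cdot\omega)^2/2}\int_{|u\cdot\omega|}^\infty e^{-t^2/2}\,dt .
$$
This function is Lipschitz and bounded by $2$. By (11), $|S|_T\le2n^{-1/40}$.

Let $x_j=S(\omega_j)\mathbf 1\{j\le n/2\}$ and $z_j=S(\omega_j)\mathbf 1\{j>n/2\}$. We compare $z^{\mathsf T}\hat\Gamma x$ with $z^{\mathsf T}\Gamma x$ in the $g$-process.

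Conditional on all data, $\hat\Gamma\in\mathcal S$ is fixed and the signs $S(\omega_j)$ are independent. Since $x$ and $z$ have disjoint supports, the conditional mean of $z^{\mathsf T}\hat\Gamma x$ is at most $\sum_j|\mathbb E[S(\omega_j)\mid Y_{1j},\dots,Y_{Tj}]|$. The summands are i.i.d., lie in $[0,1]$, and have mean at most $2n^{-1/40}$. Changing one sign changes $z^{\mathsf T}\hat\Gamma x$ by at most $2$. Hoeffding's and McDiarmid's inequalities therefore give
$$z^{\mathsf T}\hat\Gamma x/n\le4n^{-1/40},$$
except with probability $\exp(-n^{0.4})$.

With the same exceptional probability, Hoeffding's inequality places both $\frac1n\sum_jx_j\bar H_\alpha(\omega_j)$ and $\frac1n\sum_jz_j\bar H_\alpha(\omega_j)$ within $2n^{-1/4}$ of $S_\alpha/2$, for every $|\alpha|\le r$. We have $\sum_{|\alpha|=1}S_\alpha^2=2/\pi$ and $\sum_\alpha S_\alpha^2=1$. So on $\Omega$,
$$
\frac{z^{\mathsf T}\Gamma x}n\ge\frac14\Big(\frac{2\theta}\pi-\sqrt\tau\Big)-O(dn^{-1/4})\ge15\varepsilon ,
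$$
where we used (8) and $\varepsilon\ge n^{-c}$.

By the principle in Step 3, both estimates hold in the actual process with probability $1-o(1)$. For small $c$ they give $\|\hat\Gamma-\Gamma\|_\square\ge14\varepsilon$, which contradicts Step 1. ∎

### Proof of Proposition 1

Take $b=0$ and $M=I+\Gamma_v$, with $v$ uniform on $\{-1,1\}^n$. For parts 1 and 2 respectively, let
$$
\Gamma_v=\frac\rho{4n}(\mathbf 1\mathbf 1^{\mathsf T}+vv^{\mathsf T}),\qquad\qquad\Gamma_v=\frac\rho{4n}\mathbf 1(\mathbf 1+v)^{\mathsf T}.
$$
In both cases $\|\Gamma_v\|_\infty\le\rho/2$, so $G=\Gamma_v(I+\Gamma_v)^{-1}$ satisfies Assumption 2. It is nonnegative, because $\Gamma_v$ consists of constant diagonal blocks in the first case and has rank one in the second.

If one forecast satisfies (1) for both $v$ and $v'$, then $\|\Gamma_v-\Gamma_{v'}\|_\square\le\rho/8$. Put $t=v\cdot v'/n$. This norm is at least $\frac\rho4(1-t^2)$ in the first case and equals $\frac\rho4(1-t)$ in the second. Either way $|t|\ge1/2$. So a given forecast is accurate for at most a fraction $2e^{-n/8}$ of the vectors $v$. By Fano's inequality, the mutual information between $v$ and the data must be at least $cn$.

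In part 1, the interventions are independent of $v$. Comparing with the Gaussian law that omits the term $vv^{\mathsf T}$ bounds the information by
$$\sum_t\tfrac12\,\mathbb E\big\|\tfrac\rho{4n}v\,(v\cdot y_t)\big\|^2\le T .$$
In part 2, each observation depends on $v$ only through its component along $\mathbf 1/\sqrt n$. That component has unit Gaussian noise and a mean of absolute value at most $\sqrt n$. Each experiment thus conveys at most $\frac12\log(1+n)$, however it is chosen. ∎

### Proof of Theorem 2

We first show how to learn a matrix with queries that are bounded in every coordinate.

**Lemma 2.** Let $\Gamma\in\mathcal S$, $L\ge1$ and $0<\delta\le1/2$. Suppose a query $x\in[-1,1]^n$ returns $\Gamma x$ plus fresh noise whose coordinates are independent, have mean zero and are bounded by $L$. The law of the noise may depend on $x$. Then $(L\log n/\delta)^{O(1)}$ queries suffice to find $\hat\Gamma\in\mathcal S$ with $\|\hat\Gamma-\Gamma\|_\square\le5\delta$, with probability at least $1-1/(2n)$.

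*Proof.* Let $\tau=c/\sqrt{\log(n/\delta)}$ and $q=\lceil\log_2(50n)\rceil$, and put $\beta=\tau^2\delta^3/q$. Given a hypothesis $\Gamma_s\in\mathcal S$, let $E=\Gamma-\Gamma_s$. We give a test that either certifies $\|E\|_\square\le5\delta$ or finds $x,z\in[-1,1]^n$ with $z^{\mathsf T}Ex\ge\beta n/2$.

In the second case we pass $W_s=zx^{\mathsf T}$ to the rule in Fact 1. With horizon $N=\lceil C(\log n)/\beta^2\rceil$, the regret bound shows that this cannot happen in every round. So some hypothesis is certified.

Each high-probability statement below fails with probability at most $(n/\delta)^{-C'}$, where $C'$ can be made as large as we wish by adjusting constants. A union bound covers all of them.

*The test.* Let $A=2E/\delta$. By averaging $O((L/\delta\tau)^2)$ queries and adding Gaussian noise, the planner can turn $x\in[-1,1]^n$ into $Ax+\zeta$. Conditional on the past, the coordinates of $\zeta$ are independent, have mean zero and variance at least $\tau^2$, and satisfy $\mathbb Ee^{t\zeta_i}\le e^{t^2\tau^2}$ for all $t$. For the analysis, extend this operation to all $x\in\mathbb R^n$ using Gaussian noise. We will see that, with high probability, the extension is never used.

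We build nested sets $\{1,\dots,n\}=S_0\supseteq S_1\supseteq\dots\supseteq S_q$, with coordinate projections $\Pi_j$. A *run of length $k$* is
$$
w_1=\zeta_1,\qquad w_{j+1}=A\Pi_jw_j+\zeta_{j+1}\quad(1\le j<k).
$$
Given $S_1,\dots,S_{k-1}$, make $\lceil C\log(n/\delta)\rceil$ fresh runs of length $k$. Let $S_k$ contain those $i\in S_{k-1}$ for which the average of $w_{ki}^2$ is at most $25\tau^2$.

*The queries are bounded.* Write $w_k=\sum_{j\le k}F_{kj}\zeta_j$, where $F_{kj}=A\Pi_{k-1}\cdots A\Pi_j$ and $F_{kk}=I$. These matrices are fixed before the fresh runs are made. Put
$$\sigma_{ki}^2=\tau^2\sum_{j\le k}\|\text{row }i\text{ of }F_{kj}\|^2 .$$
As a sum of martingale differences, $w_{ki}$ has variance at least $\sigma_{ki}^2$ and satisfies $\mathbb Ee^{tw_{ki}}\le e^{t^2\sigma_{ki}^2}$.

By Bernstein's concentration inequality, with high probability the average of $w_{ki}^2$ is at least $\sigma_{ki}^2/2$, and the average of $\zeta_{ki}^2$ is at most $4\tau^2$. In particular,
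$$
\sigma_{ki}^2\le50\tau^2\qquad\text{for }i\in S_k. \tag{13}
$$
By (13) and the choice of $\tau$, every query $\Pi_kw_k$ in a later run lies in $[-1,1]^n$ with high probability.

*The error on $S_q$ is small.* We claim that $\|\Pi_qA\Pi_q\|\le2$. Suppose not, and take a unit vector $v_0$ supported on $S_q$ with $\|\Pi_qAv_0\|>2$. Define $v_{j+1}=\Pi_{q-j-1}Av_j$ for $0\le j\le q-2$. Then $\|v_1\|>2$. The vector $v_j$ is supported on $S_{q-j}\subseteq S_{q-j-2}$, so the symmetry of $A$ gives
$$
\|v_{j+1}\|^2=v_j^{\mathsf T}Av_{j+1}=v_j^{\mathsf T}v_{j+2}\le\|v_j\|\,\|v_{j+2}\|\qquad(0\le j\le q-3).
$$
The ratios $\|v_{j+1}\|/\|v_j\|$ are thus nondecreasing, and $\|v_{q-1}\|^2>4^{q-1}>50n$. But $v_{q-1}=F_{q1}^{\mathsf T}\Pi_qv_0$, and (13) bounds the squared Frobenius norm of $\Pi_qF_{q1}$ by $50n$. This contradiction proves the claim, and so $\|\Pi_qE\Pi_q\|\le\delta$.

*The outcome.* If at most $\delta n$ individuals lie outside $S_q$, their rows and columns contribute at most $4\delta$ to $\|E\|_\square$. Then $\|E\|_\square\le5\delta$, and we certify the hypothesis.

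Otherwise some step $k$ removed at least $\delta n/q$ individuals. For each of them, the root mean square of $w_{ki}$ over the runs exceeds $5\tau$, while that of $\zeta_{ki}$ is at most $2\tau$. Hence one of the queries $x=\Pi_{k-1}w_{k-1}$ has $\|Ax\|^2\ge9\tau^2\delta n/q$. Since $|(Ex)_i|\le2$, this gives $\|Ex\|_1\ge\beta n$.

Re-estimate $Ex$ for every query $x$ of the test, within $\beta/4$ in each coordinate. Choose the $x$ whose estimate has the largest $\ell_1$ norm, and let $z$ be the signs of that estimate. Then $z^{\mathsf T}Ex\ge\beta n/2$. Every count in the procedure is polynomial in $L\log n/\delta$. ∎

**Linearizing the game.** Represent a mixed profile by $\mu=(\mu_{is})\in[0,1]^{nm}$, where $s$ ranges over $1,\dots,m$. Then $\Delta(\mu)=b+G\mu$ for some vector $b$. The matrix $G$ has entries $G_{is,it}=0$ and, for $i\ne j$,
$$
G_{is,jt}=v_{ij}(s,t)-v_{ij}(0,t)-v_{ij}(s,0)+v_{ij}(0,0).
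$$
By Assumption 3, $G$ is symmetric, $\|G\|_\infty\le4m$, and $|\Delta_{is}(\mu)|\le2$.

Given $x\in[-1,1]^{nm}$, offer individual $i$ the following lottery. Draw $s$ uniformly from $\{1,\dots,m\}$ and $\eta$ uniformly from $[-8,8]$. Pay $x_{is}+\eta$ for action $s$, nothing for action $0$, and $-3$ for every other action.

Those other actions are strictly dominated by $0$. Draws are independent and private, so $i$'s belief about others' actions does not depend on her own draw. If $\mu$ denotes the ex ante choice probabilities, she therefore chooses $s$ when $x_{is}+\eta+\Delta_{is}(\mu)>0$, and ties have probability zero. Since $|x_{is}+\Delta_{is}(\mu)|\le3$, equilibrium is equivalent to
$$
16m\,\mu=x+b+G\mu+8\cdot\mathbf 1. \tag{14}
$$
The right side, divided by $16m$, is a contraction that maps mixed profiles to mixed profiles. So there is a unique equilibrium profile $\mu(x)$, and it satisfies
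$$
16m\,\mu(x)=(I+\Gamma)(x+b+8\cdot\mathbf 1),\qquad\Gamma=\sum_{j\ge1}\Big(\frac G{16m}\Big)^j,\qquad\|\Gamma\|_\infty\le\frac13 .
$$

It follows that $3\Gamma x=24m[\mu(x)-\mu(-x)]-3x$. Estimate each $\mu_{is}(\pm x)$ by the indicator that $i$ chooses $s$, using a separate experiment for each $s$ and each sign. These $2m$ experiments return $3\Gamma x$ with independent mean-zero errors bounded by $48m$.

Apply Lemma 2 to $3\Gamma$, in dimension $nm$. We obtain a symmetric $\hat\Gamma$ with $\|\hat\Gamma\|_\infty\le1/3$ and $\|\hat\Gamma-\Gamma\|_\square\le5\delta/3$.

**Recovering the incentives.** We have $G=16m[I-(I+\Gamma)^{-1}]$. Define $\hat G$ by the same formula from $\hat\Gamma$. Then
$$\hat G-G=16m\,(I+\Gamma)^{-1}(\hat\Gamma-\Gamma)(I+\hat\Gamma)^{-1}.$$
Both inverses are symmetric, with absolute row sums at most $3/2$. Hence $\|\hat G-G\|_\square\le60m\delta$.

With $O(\delta^{-2}\log(nm))$ further experiments at $x=0$, the empirical frequencies $\hat\mu^0$ are within $\delta$ of $\mu^0=\mu(0)$ in every coordinate, except with probability $1/(2n)$. By (14),
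$$\Delta(\mu)=16m\,\mu^0-8\cdot\mathbf 1+G(\mu-\mu^0).$$
Define $\hat\Delta$ by replacing $\mu^0$ and $G$ with $\hat\mu^0$ and $\hat G$, and set $\hat\Delta_{i0}=0$. For every $\mu$, the average error over the $nm$ coordinates is at most $16m\delta+60m\delta+4m\delta=80m\delta$. The left side of (2) is therefore at most $80m^2\delta$. Taking $\delta=\varepsilon/(80m^2)$ completes the proof. ∎
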